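\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Res}{Res}

\title[An elementary proof of the Li--Liu formulas]{$L^2$-type invariants of smooth quasi-projective varieties: an elementary proof of the Li--Liu formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
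\keywords{Alexander module, orbifold map, $L^2$-Betti number, torsion growth, holomorphic one-form}

\begin{document}

\begin{abstract}
Given a complex smooth quasi-projective variety $X$ and a surjection $\nu\colon\pi_1(X)\to\Z$, Li and Liu determined the growth of the first Betti numbers and of the first torsion homology of the associated cyclic covers in terms of orbifold maps. Their proof rests on the Budur--Wang structure theorem, on Delzant's description of jump loci and on Le's Mahler measure formula. We give a short proof of their full theorem which needs none of these. The Alexander module is computed up to a finite error, and all the formulas are read off from it. The geometry enters through Riemann's bilinear relations, the K\"ahler identities and Hurwitz's theorem on zeros of limits.
\end{abstract}

\maketitle

\section{Introduction}

An invariant of a space can be evaluated on a tower of finite covers and divided by the degree. The resulting limits are called $L^2$-type invariants. For cyclic covers of algebraic varieties, Li and Liu \cite{LL21} expressed the limits in homological degree one through maps onto curves. The aim of this paper is to derive their result from classical facts alone.

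\subsection{$L^2$-type invariants}
Throughout, $X$ is a connected complex smooth quasi-projective variety, $G=\pi_1(X)$, and $\nu\colon G\twoheadrightarrow\Z$ is an epimorphism. Write $X^\nu$ and $X^{\nu,N}$ for the covers with fundamental groups $\ker\nu$ and $\nu^{-1}(N\Z)$. For a field $\K$, put
\[
\alpha_1(X^\nu,\K)=\lim_{N\to\infty}\frac{\dim H_1(X^{\nu,N},\K)}{N},\qquad
\M_1(X^\nu)=\lim_{N\to\infty}\frac{\log|H_1(X^{\nu,N},\Z)_\tor|}{N}.
\]
In all cases considered below, the existence of these limits comes out of the proof.

The \emph{Alexander module} $A=H_1(X^\nu,\Z)$ is finitely generated over $R=\Z[t,t^{-1}]$. If it is presented by a matrix of rank $k$, the \emph{Alexander polynomial} $\Delta_1(X^\nu)$ is the greatest common divisor of the $k\times k$ minors. It is defined up to a unit of $R$.

\subsection{Main results}

\subsubsection{Orbifold maps and jump loci}
Let $\Sigma$ be a smooth curve of genus $g$ with $r\geq0$ punctures, such that $b_1(\Sigma)>0$.

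\begin{defn}
An \emph{orbifold map} is a surjective morphism $f\colon X\to\Sigma$ whose generic fiber $F$ is connected. Choose points $q_1,\dots,q_s\in\Sigma$ outside which $f$ is a fiber bundle, and let $\mu_j$ be the gcd of the coefficients of the divisor $f^*q_j$. The \emph{type} of $f$ is $(g,r,\bmu)$, where $\bmu=(\mu_1,\dots,\mu_s)$. We call $f$ \emph{hyperbolic} unless $2g+r=2$ and all $\mu_j=1$. Its \emph{orbifold group} is
\[
\Gamma=\pi_1(\Sigma\setminus\{q_1,\dots,q_s\})/\langle\!\langle\gamma_1^{\mu_1},\dots,\gamma_s^{\mu_s}\rangle\!\rangle ,
\]
where $\gamma_j$ is a small loop around $q_j$.
\end{defn}

Adding points with $\mu_j=1$ affects nothing below. The map $f$ induces a surjection $f_*\colon G\to\Gamma$, see Lemma \ref{lem exact}.

\begin{theorem}[{\cite[Theorem 1.6]{LL21}}]\label{thm jump}
Let $f$ be an orbifold map and $\K$ a field. Every $\rho\in\Hom(\Gamma,\K^*)$ satisfies
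\[
\dim H^1(X,f^*L_\rho)\geq\dim H^1(\Gamma,L_\rho),
\]
and the inequality is strict for only finitely many $\rho$.
\end{theorem}

\subsubsection{The formulas of Li and Liu}
\begin{defn}
The epimorphism $\nu$ is \emph{orbifold effective} by $f$, of type $(g,r,\bmu)$, if it factors through $f_*\colon G\to\Gamma$ for an orbifold map $f$ of that type.
\end{defn}

\begin{theorem}[{\cite[Theorem 1.10]{LL21}}]\label{thm L2}
Let $\K$ be a field of characteristic $p\geq0$.
\begin{itemize}
\item[(a)] Suppose that $\nu$ is orbifold effective of type $(g,r,\bmu)$. Then
\[
\alpha_1(X^\nu,\K)=2g+r-2+\#\{j : p\mid\mu_j\},\qquad \M_1(X^\nu)=\sum_{j=1}^s\log\mu_j,
\]
where the set is empty for $p=0$. Moreover, $\Delta_1(X^\nu)$ equals $\prod_j\mu_j$ times a product of cyclotomic polynomials.
\item[(b)] Suppose that $X$ is projective, or that $H^1(X,\Q)$ is pure of Hodge type $(1,1)$. If $\alpha_1(X^\nu,\K)$ or $\M_1(X^\nu)$ is positive, then $\nu$ is orbifold effective by a hyperbolic orbifold map.
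\end{itemize}
\end{theorem}

\subsubsection{The Alexander module}
Call an $R$-module $E$ \emph{negligible} if it is finitely generated as an abelian group and all eigenvalues of $t$ on $E\otimes_\Z\C$ have modulus one. We deduce Theorem \ref{thm L2} from the following description of $A$.

\begin{theorem}\label{thm module}\leavevmode
\begin{itemize}
\item[(a)] If $\nu$ is orbifold effective of type $(g,r,\bmu)$, there are a negligible module $E$ and an $R$-linear map
\[
A\longrightarrow R^{2g+r-2}\oplus\bigoplus_{j=1}^s R/\mu_jR\oplus E
\]
with finite kernel and finite cokernel.
\item[(b)] If $X$ is projective and $\nu$ is not orbifold effective, then $A$ is negligible.
\end{itemize}
\end{theorem}

\subsection{Relation to earlier work}
The proof of Theorem \ref{thm L2} in \cite{LL21} quotes three deep results, which remain the basis of the later accounts \cite{LL23,Liu24}. They are replaced here as follows.

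Le's theorem \cite{Le14} identifies $\M_1(X^\nu)$ with a Mahler measure. Given Theorem \ref{thm module}, the torsion can simply be counted (Proposition \ref{prop count}). Working up to finite kernel and cokernel is a device from Iwasawa theory, also used by Le.

The structure theorem of Budur and Wang \cite{BW15} shows, via \cite{BLW18}, that the roots of $\Delta_1(X^\nu)$ are roots of unity. For part (a) we need only a special case of a result of Deligne \cite[4.2.8]{Del71}, namely Lemma \ref{lem monodromy}. We prove it by observing that the inverse square of the Hodge norm of a real class is a minimum of harmonic functions. The resulting superharmonicity has a known analogue for extremal length \cite{Miy15}. For part (b) we follow Beauville \cite{Bea92}, who combined a scaling argument (Lemma \ref{lem scaling}) with Kronecker's theorem.

Delzant's theorem \cite{Dz08} is used for part (b). It depends on the Bieri--Neumann--Strebel invariant \cite{BNS87,Dz10} and on Simpson's Lefschetz theorem \cite{Sim93}. We prove directly the one finiteness statement that is needed, Proposition \ref{prop finite}. It is a known consequence of \cite{Sim93} and of the work of Napier and Ramachandran \cite{NR01}, which Yuan Liu \cite{Liu26} has recently extended to quasi-projective varieties. We keep Simpson's quotient of the Albanese variety and Delzant's use of superlevel sets. The analysis of neighbourhoods of the critical locus, and the patching or flows of \cite{Sim93,Liu26}, are replaced by an application of Hurwitz's theorem (Lemma \ref{lem boundary}) and a triangulation.

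The idea of comparing $G$ with $\Gamma$ through the finitely generated kernel of $f_*$ is taken from Li and Liu. Our proof of Theorem \ref{thm jump} is their argument written with cocycles in place of a spectral sequence.

\subsection{Structure of the paper}
Section 2 extracts the $L^2$-type invariants from the Alexander module. Section 3 treats rank one local systems and orbifold maps, and Section 4 treats holomorphic one-forms on projective varieties. The three theorems are proved in Section 5.

\subsection{Notations}
\begin{enumerate}
\item $L_\rho$ is the rank one local system of a character $\rho$. For $\lambda\in\C^*$, $L_\lambda$ is the local system of $x\mapsto\lambda^{\nu(x)}$.
\item We identify $A$ with the abelianization of $\ker\nu$. Conjugation by $x\in G$ acts on it as $t^{\nu(x)}$.
\item When $X$ is projective, $\omega$ is the holomorphic one-form whose real part represents $\nu\in H^1(X,\R)$. For the Hodge theory that we use, see \cite[Chapters 6, 7 and 10]{Voi02}.
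\end{enumerate}

\section{Alexander modules and $L^2$-type invariants}

\begin{prop}\label{prop count}
Let $P$ be a finitely generated abelian group and $E$ a negligible module. Suppose that there is an $R$-linear map $A\to A'=(R\otimes_\Z P)\oplus E$ with finite kernel and cokernel. Then
\begin{align*}
\dim H_1(X^{\nu,N},\K)&=N\dim(P\otimes\K)+O(1),\\
\log|H_1(X^{\nu,N},\Z)_\tor|&=N\log|P_\tor|+O(\log N),
\end{align*}
and $\Delta_1(X^\nu)$ is $|P_\tor|$ times a product of cyclotomic polynomials.
\end{prop}

\begin{proof}
Dividing $E$ by its finite torsion subgroup, we may assume that $E=\Z^d$, with $t$ acting by a matrix $T$. Write $M_N=M/(t^N-1)M$ for an $R$-module $M$. Since $\pi_1(X^{\nu,N})=\ker\nu\rtimes N\Z$, we have $H_1(X^{\nu,N},\Z)\cong A_N\oplus\Z$.

If the kernel and cokernel of an $R$-linear map have order at most $c$, then those of its reduction modulo any element of $R$ have order at most $c^2$, by the snake lemma. Apply this to $t^N-1$, and then to a prime $p$. It follows that $A_N$ and $A'_N$ have the same rank, and that the orders of their torsion subgroups, and of their reductions modulo $p$, agree up to factors bounded independently of $N$.

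Now $A'_N\cong P^N\oplus E_N$, and $E_N$ has $d$ generators. The order of $(E_N)_\tor$ is $1$ or divides a nonzero minor of $T^N-I$. The entries of $T^N$ grow at most polynomially, because the eigenvalues of $T$ have modulus one. Both estimates follow.

Let $\pi$ be a prime element of $R$. By the Smith normal form over the discrete valuation ring $R_{(\pi)}$, the exponent of $\pi$ in $\Delta_1(X^\nu)$ is the length of the torsion submodule of $A_{(\pi)}$. A finite module is killed by a positive integer and by some $t^k-1$ with $k>0$, so its localization at $(\pi)$ vanishes. Thus $\Delta_1(X^\nu)$ can be computed from $A'$, and it equals $|P_\tor|\det(tI-T)$. By Kronecker's theorem, a monic integer polynomial with all roots on the unit circle is a product of cyclotomic polynomials.
\end{proof}

\section{Jump loci and orbifold groups}

\subsection{Rank one local systems}
We record the inflation-restriction sequence in the form we need.

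\begin{lm}\label{lem cocycle}
Let $K$ be a normal subgroup of $G$, let $\rho\in\Hom(G/K,\K^*)$, and put
\[
V_\rho=\{v\in\Hom(K,\K) : v(xkx^{-1})=\rho(x)v(k)\text{ for all }x\in G,\ k\in K\}.
\]
There is an exact sequence $0\to H^1(G/K,L_\rho)\to H^1(X,L_\rho)\to V_\rho$. The last map is onto if $G/K\cong\Z$.
\end{lm}

\begin{proof}
The space $H^1(X,L_\rho)$ consists of the maps $c\colon G\to\K$ with $c(xy)=c(x)+\rho(x)c(y)$, modulo multiples of $\rho-1$. Such a map restricts to an element of $V_\rho$, and it descends to $G/K$ exactly when this restriction is zero. If $x$ generates $G/K\cong\Z$, then $v\in V_\rho$ extends by $c(kx^n)=v(k)$.
\end{proof}

The next lemma goes back to Beauville \cite{Bea92}. The proof is the rank one case of a computation in \cite{Sim92}.

\begin{lm}\label{lem scaling}
Let $X$ be projective and $|\zeta|=1$. Then $\dim H^1(X,L_{\zeta e^\sigma})$ is the same for all real $\sigma\neq0$.
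\end{lm}

\begin{proof}
Let $\theta$ denote exterior multiplication by $-\sigma\omega/2$. On forms with values in the unitary flat bundle $L_\zeta$, put $D'=\partial+\bar\theta$ and $D''=\bar\partial+\theta$. These operators have square zero and anticommute, and $D=D'+D''$ computes $H^*(X,L_{\zeta e^\sigma})$.

Fix a K\"ahler metric, and let $\Lambda$ be contraction with the K\"ahler form. Adding the pointwise identities $[\Lambda,\theta]=-i\bar\theta^*$ and $[\Lambda,\bar\theta]=i\theta^*$ to the K\"ahler identities gives
\[
[\Lambda,D'']=-i(D')^*,\qquad [\Lambda,D']=i(D'')^* .
\]
As in the case $\theta=0$, it follows formally that the Laplacian of $D$ is twice that of $D''$. So these two elliptic complexes have isomorphic cohomology. Finally, for $c\neq 0$, multiplying the forms of type $(k,l)$ by $c^k$ conjugates $\bar\partial+\theta$ to $\bar\partial+c\theta$.
\end{proof}

\subsection{Orbifold maps}\label{sec maps}
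Let $f\colon X\to\Sigma$ be an orbifold map. Extend it to a smooth projective compactification of $X$ with simple normal crossing boundary. Enlarge the set $\{q_j\}$ so that the extension, and its restriction to every boundary stratum, is submersive over $U=\Sigma\setminus\{q_1,\dots,q_s\}$. By Ehresmann's theorem we get a bundle of pairs $(\overline F,F)$ over $U$, with $\overline F$ smooth and projective.

The following fact is standard \cite[Lemma 3]{CKO03}.

\begin{lm}\label{lem exact}
The map $f$ induces a surjection $f_*\colon G\to\Gamma$ whose kernel is the image of $\pi_1(F)$.
\end{lm}

\begin{proof}
The sequence $\pi_1(F)\to\pi_1(f^{-1}U)\to\pi_1(U)\to1$ is exact. The group $G$ is obtained from $\pi_1(f^{-1}U)$ by killing the meridians of the components of the divisors $f^*q_j$. The meridian of a component with coefficient $m$ maps to a conjugate of $\gamma_j^m$. Killing all these powers in $\pi_1(U)$ yields $\Gamma$.
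\end{proof}

\begin{lm}\label{lem Stein}
If $\nu\in w^*H^1(C,\R)$ for a morphism $w$ from $X$ to a possibly singular curve $C$, then $\nu$ is orbifold effective.
\end{lm}

\begin{proof}
Extend $w$ to projective compactifications, with $\overline X$ smooth, and take the Stein factorization $\overline X\to\overline\Sigma\to\overline C$. Let $\Sigma$ be the image of $X$ in the smooth curve $\overline\Sigma$. The generic fiber of $\overline X\to\overline\Sigma$ is smooth and connected, so its intersection with $X$ is connected. The nonzero class $\nu$ is pulled back from $\Sigma$. Hence $X\to\Sigma$ is an orbifold map through which $\nu$ factors.
\end{proof}

\subsection{Orbifold groups}
Let $\nu'\colon\Gamma\twoheadrightarrow\Z$ be an epimorphism and let $B$ be the abelianization of $\ker\nu'$. Put $e=2g+r-2$ and $Q=\bigoplus_jR/\mu_jR$.

\begin{lm}\label{lem orbifold}
We have $B\cong R^e\oplus B_0$, where $B_0$ contains $Q$ and $B_0/Q$ is $0$ or $R/(t-1)$.
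\end{lm}

\begin{proof}
The torsion elements $\gamma_j$ lie in $\ker\nu'$. There is a presentation
\[
\Gamma=\begin{cases}
\langle x,z_1,\dots,z_e,\gamma_1,\dots,\gamma_s\mid\gamma_j^{\mu_j}\rangle,& r>0,\\
\langle x,y,z_1,\dots,z_e,\gamma_1,\dots,\gamma_s\mid\gamma_j^{\mu_j},\ [x,y]\prod_i[z_{2i-1},z_{2i}]\prod_j\gamma_j\rangle,& r=0,
\end{cases}
\]
in which $\nu'$ sends $x$ to $1$ and the other generators to $0$. For $r>0$, apply the Euclidean algorithm to the free generators of the usual presentation. For $r=0$, use that every primitive class in $H^1(\Sigma,\Z)$ is dual to a nonseparating simple closed curve.

By Reidemeister--Schreier rewriting, $B$ is the $R$-module on the generators other than $x$, with the relators written additively and conjugation by $x$ written as $t$. The relations are $\mu_j\gamma_j=0$ and, if $r=0$, also $(t-1)y+\sum_j\gamma_j=0$. The $z_i$ span a free summand. The $\gamma_j$ span a copy of $Q$, because every nonzero multiple of the last relation involves $y$.
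\end{proof}

\subsection{Monodromy of the generic fiber}
We keep the notation of Section \ref{sec maps}.

\begin{lm}\label{lem monodromy}
Suppose that $0\neq v\in H^1(F,\C)$ satisfies $\gamma v=\chi(\gamma)v$ for all $\gamma\in\pi_1(U)$, where $\chi$ is a character. Then $|\chi|=1$.
\end{lm}

\begin{proof}
Monodromy permutes the finitely many classes in $H_1(F,\Z)$ of meridians around the components of $\overline F\setminus F$. If $v$ is nonzero on one of them, $\chi$ has finite image. So we may assume that $v$ kills them all, that is, $v\in H^1(\overline F,\C)$.

An ample class on the compactification of $X$ gives a monodromy invariant symplectic form $\langle\ ,\ \rangle$ on $H=H^1(\overline F,\R)$. Each point $z$ of the universal cover $\widetilde U$ gives a subspace $H^{1,0}_z\subset H\otimes\C$, varying holomorphically, and the Hodge norm on $H$, defined by $\|\re\eta\|_z^2=\frac i2\langle\eta,\bar\eta\rangle$ for $\eta\in H_z^{1,0}$. It satisfies $\|\gamma b\|_{\gamma z}=\|b\|_z$.

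We claim that $z\mapsto\|b\|_z^{-2}$ is superharmonic for every nonzero $b\in H$. Choose a real symplectic basis $a_j,b_j$ with $b_1=b$. By Riemann's bilinear relations, $H_z^{1,0}$ has a basis $\eta_j=a_j+\sum_k\tau_{jk}(z)b_k$, where $\tau$ is holomorphic and symmetric and $Y=\operatorname{Im}\tau$ is positive definite. For a real vector $x$, the class $\re(-i\sum_j x_j\eta_j)=\sum_k(Yx)_kb_k$ has squared norm $x^TYx$. Hence $\|b\|^2_z=(Y(z)^{-1})_{11}$, and the Cauchy--Schwarz inequality gives
\[
\|b\|_z^{-2}=\min_{x_1=1}\ x^TY(z)\,x .
\]
This is a minimum of harmonic functions, which proves the claim.

If $v$ is proportional to a real vector $b$, put $\phi(z)=\|b\|_z^{-2}$. Otherwise put
\[
\phi(z)=\int_0^{2\pi}\|\re(e^{i\vartheta}v)\|_z^{-2}\,d\vartheta .
\]
In both cases $\phi$ is smooth, positive and superharmonic, and $\phi(\gamma z)=|\chi(\gamma)|^2\phi(z)$. So $\beta=d\log\phi$ descends to $U$ and satisfies $d{*\beta}\leq-\beta\wedge*\beta$. For a compactly supported Lipschitz function $\psi$ on $U$, Stokes' formula gives
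\[
\|\psi\beta\|_{L^2}^2\leq-\int_U\psi^2\,d{*\beta}=2\int_U\psi\,d\psi\wedge*\beta\leq2\|\psi\beta\|_{L^2}\|d\psi\|_{L^2}.
\]
In a coordinate $w$ at each puncture of $U$, let $\psi$ vanish for $|w|\leq\varepsilon^2$ and rise to $1$, affinely in $\log|w|$, for $\varepsilon^2\leq|w|\leq\varepsilon$. Put $\psi=1$ elsewhere. Then $\|d\psi\|^2_{L^2}=O(1/|\log\varepsilon|)$. Letting $\varepsilon\to0$ we get $\beta=0$. Thus $\phi$ is constant and $|\chi|=1$.
\end{proof}

\section{Holomorphic one-forms}

By a \emph{leaf} of a holomorphic function we mean a connected component of one of its fibers.

\begin{lm}\label{lem boundary}
Let $u$ be a nonconstant holomorphic function on a connected complex manifold, and let $\Omega$ be a connected component of $\{\re u>c\}$. Then $\partial\Omega$ is a union of leaves.
\end{lm}

\begin{proof}
Let $x\in\partial\Omega$. Then $\re u(x)=c$, and after subtracting a constant we have $u(x)=c=0$. As $\partial\Omega$ is closed, it suffices to show that $\overline\Omega$ contains all zeros of $u$ near $x$.

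Choose points $x_k\in\Omega$ tending to $x$. Choose coordinates $(z,w)\in\C^{n-1}\times\C$ centered at $x$ in which $u(0,w)$ vanishes to finite order $d$. By Rouch\'e's theorem there are $\delta>0$ and a ball $V$ about $0$ such that, for $z\in V$ and $k$ large, $u(z,\cdot)-u(x_k)$ has exactly $d$ zeros in $|w|<\delta$ and none on $|w|=\delta$. Let $p_k(z,w)$ be the monic polynomial in $w$ whose roots, with multiplicity, are those zeros for which $(z,w)\in\Omega$. All $d$ zeros lie in $\{\re u>0\}$, where $\Omega$ is open and closed. So, by the argument principle, the degree of $p_k$ does not depend on $z$ and its coefficients are holomorphic on $V$.

The degrees and coefficients are bounded independently of $k$. By Montel's theorem, a subsequence converges locally uniformly to a monic polynomial $p_\infty(z,w)$. Its zeros lie in $\overline\Omega$, and $p_\infty(x)=0$ because $p_k(x_k)=0$.

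Let $W(z,w)$ be an irreducible Weierstrass polynomial dividing the germ of $u$ at $x$. Shrink $V$ so that all roots of $W$ over $V$ are zeros of $u$. At the zeros of $p_k$ we have $u=u(x_k)\neq0$, so the resultant $\Res_w(p_k,W)$ vanishes nowhere on $V$. Its limit $\Res_w(p_\infty,W)$ vanishes at $z=0$, hence identically, by Hurwitz's theorem. Therefore $W$ divides $p_\infty$. This holds for every $W$, so near $x$ every zero of $u$ is a zero of $p_\infty$.
\end{proof}

We also use {\L}ojasiewicz's theorem \cite{Loj64}: given finitely many closed semianalytic subsets of a connected real analytic manifold, the manifold has a locally finite triangulation in which they are subcomplexes.

\begin{prop}\label{prop finite}
If $X$ is projective and $\nu$ is not orbifold effective, then $A$ is a finitely generated abelian group.
\end{prop}

\begin{proof}
Let $u$ be a primitive of $\omega$ on the universal cover $\widetilde X$. The function $h=\re u$ descends to $X^\nu$. There it is proper, because $X$ is compact and the generator of the deck group raises $h$ by $1$.

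\emph{Step 1: every leaf of $u$ contains a point where $du\neq0$.}
Let $J$ be the quotient of $\Alb X$ by the largest abelian subvariety on which $\omega$ vanishes, and let $a\colon X\to J$ be the induced map. Then $\omega$ is pulled back from $J$, so Lemma \ref{lem Stein} shows that $\dim a(X)\geq2$. Moreover, $a$ contracts every irreducible closed subvariety $Z$ on whose smooth locus $\omega$ restricts to zero. Indeed, the differences of points of $Z$ generate an abelian subvariety of $\Alb X$. It is the image of some $Z^{2k}$ under the alternating sum map, so $\omega$ vanishes on it.

Suppose that $du=0$ at all points of a leaf $S$. Since $u$ is locally constant on its critical locus, $S$ is a connected component of that locus. So it covers a connected component $S_0\subset X$ of the zero set of $\omega$. As $a(S_0)$ is a point, $\omega$ has a primitive $u_0$ near $S_0$ which vanishes on $S_0$. As $S$ is a whole leaf, $u_0^{-1}(0)=S_0$ on the closure of a small open neighbourhood $O$ of $S_0$. Then $|u_0|$ has a positive lower bound on the compact set $\partial O$, so the fibers of $u_0|_O$ over small values are compact hypersurfaces. Their components are contracted by $a$, and they fill an open set. This contradicts $\dim a(X)\geq2$.

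\emph{Step 2: every set $\{h>c\}\subset\widetilde X$ is connected.}
Distinct components of $\{h>c\}$ have disjoint closures. Otherwise, by Lemma \ref{lem boundary} and Step 1, they would share a boundary point at which $dh\neq0$. But near such a point $\{h>c\}$ is a half ball.

Triangulate $X^\nu$ with $\{h\geq c\}$ and $\{h=c\}$ as subcomplexes, and lift the triangulation to $\widetilde X$. The components of $\{h>c\}$ are unions of open simplices, so they form a locally finite family. Their closures cover $\{h\geq c\}$, because $h$ has no local maximum. These closures are therefore the components of $\{h\geq c\}$.

In $X^\nu$, the subcomplex $\{h\geq c\}$ is a strong deformation retract of an open neighbourhood. By properness, this neighbourhood contains $\{h>c-\varepsilon\}$ for some $\varepsilon=\varepsilon(c)>0$. Lifting the deformation to $\widetilde X$, we obtain:
\begin{itemize}
\item[$(*)$] two points of $\{h>c\}\subset\widetilde X$ which are joined by a path in $\{h>c-\varepsilon\}$ are joined by a path in $\{h>c\}$.
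\end{itemize}
Given $x,y\in\widetilde X$, let $c$ be the supremum of $\min_\ell h$ over all paths $\ell$ from $x$ to $y$. If $c<\min\{h(x),h(y)\}$, then $(*)$ gives a path with $\min_\ell h>c$, which is absurd. So $c=\min\{h(x),h(y)\}$, and Step 2 follows.

\emph{Step 3: conclusion.}
Let $X^\pm=\{\pm h>-1\}\subset X^\nu$. By Step 2 for $\nu$ and $-\nu$, both sets have connected preimage in $\widetilde X$. So both maps $H_1(X^\pm,\Z)\to A$ are onto. By the Mayer--Vietoris sequence, $H_1(X^+\cap X^-,\Z)\to A$ is onto as well. The set $X^+\cap X^-$ is relatively compact, so this map factors through the homology of a finite subcomplex.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm jump}}
Apply Lemma \ref{lem cocycle} to $K=\ker f_*$. The difference of the two dimensions lies between $0$ and $\dim V_\rho$. The spaces $V_\rho$ are eigenspaces for distinct characters of $G$, so their sum in $\Hom(K,\K)$ is direct. By Lemma \ref{lem exact}, $\Hom(K,\K)$ embeds in $H^1(F,\K)$. Hence there are at most $\dim H^1(F,\K)$ exceptions. \qed

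\subsection{Proof of Theorem \ref{thm module}}
(a) Write $\nu=\nu'\circ f_*$. Lemma \ref{lem exact} gives an exact sequence of $R$-modules
\[
0\to A_F\to A\to B\to0,
\]
where $A_F$ is the image of $H_1(F,\Z)$. Let $\lambda$ be an eigenvalue of $t$ on $A_F\otimes\C$. An eigenvector in the dual space is a nonzero class in $H^1(F,\C)$. Monodromy is induced by conjugation in $\pi_1(f^{-1}U)$, so $\pi_1(U)$ acts on this class by the character $\lambda^{-\nu'}$. Lemma \ref{lem monodromy} gives $|\lambda|=1$. Thus $A_F$ is negligible.

By Lemma \ref{lem orbifold}, $B\cong R^e\oplus B_0$. The free summand splits off from $A$, so $A\cong R^e\oplus A_0$ with $A_0/A_F=B_0$. Consider the composite
\[
\varphi\colon A_0\longrightarrow B_0\xrightarrow{\ t-1\ }Q,
\]
and put $E=\ker\varphi$. Since $t-1$ is injective on $Q$, the module $E/A_F$ embeds in $B_0/Q$. So $E$ is negligible. The integer $\mu=\prod_j\mu_j$ kills $Q$, so we have a map
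\[
A_0\longrightarrow Q\oplus E,\qquad x\longmapsto(\varphi(x),\mu x).
\]
Its kernel is the $\mu$-torsion of $E$, which is finite. Its image contains $0\oplus\mu E$, and the projection of the image to $Q$ contains $(t-1)Q$. As $E/\mu E$ and $Q/(t-1)Q$ are finite, so is the cokernel.

(b) By Proposition \ref{prop finite}, $A$ is a finitely generated abelian group. By Lemma \ref{lem cocycle} for $K=\ker\nu$, the eigenvalues of $t$ on $A\otimes\C$ are exactly the numbers $\lambda$ with $H^1(X,L_\lambda)\neq0$. They are finite in number, so Lemma \ref{lem scaling} forces them to have modulus one. \qed

\subsection{Proof of Theorem \ref{thm L2}}
(a) By Theorem \ref{thm module}(a), Proposition \ref{prop count} applies with
\[
P=\Z^{2g+r-2}\oplus\bigoplus_{j=1}^s\Z/\mu_j\Z .
\]
This gives all three assertions.

(b) By (a), both invariants vanish if $\nu$ is orbifold effective by a map which is not hyperbolic. So it suffices to show that $\nu$ is orbifold effective.

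Let $X$ be projective. If $\nu$ were not orbifold effective, then Theorem \ref{thm module}(b) and Proposition \ref{prop count} with $P=0$ would give $\alpha_1(X^\nu,\K)=\M_1(X^\nu)=0$.

Now let $H^1(X,\Q)$ be of type $(1,1)$. Let $\overline X$ be a smooth projective compactification whose boundary is a simple normal crossing divisor $\bigcup_i D_i$. The weight one part $H^1(\overline X,\Q)$ of $H^1(X,\Q)$ vanishes. So evaluation on meridians gives the exact Gysin sequence
\[
0\to H^1(X,\Z)\to\bigoplus_i\Z D_i\to H^2(\overline X,\Z).
\]
The image of $\nu$ is a divisor with trivial first Chern class. Since $H^1(\overline X,\mathcal O)=0$, it is the divisor of a rational function $w$. The morphism $w\colon X\to\C^*$ induces $\nu$, because the two classes agree on meridians. Lemma \ref{lem Stein} completes the proof. \qed

\subsection{Some remarks}

\begin{rmk}
The proof also gives rates of convergence. In the situation of Theorem \ref{thm module}, the errors in the limits defining $\alpha_1(X^\nu,\K)$ and $\M_1(X^\nu)$ are $O(1/N)$ and $O(\log N/N)$, respectively.
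\end{rmk}

\begin{rmk}
For $\K=\C$ we recover the known fact that the exceptions in Theorem \ref{thm jump} are torsion characters. If $V_\rho\neq0$, the values of $\rho$ are eigenvalues of integer matrices. Lemma \ref{lem monodromy} applies to $\rho$ and to all its Galois conjugates, so these values are roots of unity by Kronecker's theorem.
\end{rmk}

\end{document}
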